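\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Rm}[1]{\mathrm{R}_{#1}}
\newcommand{\MM}[1]{\mathrm{MM}_{#1}}
\newcommand{\Sl}{\mathrm{Sl}}
\newcommand{\Tw}{\mathrm{Tw}}

\begin{document}

\title{Movie moves for framed foams from three points on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the movie move theorem of Queffelec and Walker for framed foams. Most of the moves are read from the collision of three points on a line, and the framing is restored afterwards by a homotopy argument. The proof also yields a relation between the two framed Reidemeister~I moves, which has to be counted among the moves.
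\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A surface in $\R^3\times[0,1]$ can be drawn as a movie: a sequence of link diagrams, each differing from the previous one by an elementary change. Carter and Saito~\cite{CS} found a finite list of moves connecting any two movies of isotopic surfaces. Queffelec and Walker~\cite{QW} proved the corresponding theorem for framed foams, and their list is what one checks to show that Khovanov homology is functorial for foams~\cite{Q}.

Our purpose is to prove their theorem with much less case analysis. We use neither their local computations nor the theorem of Carter and Saito, which is reproved along the way.

\subsection{From surfaces to framed foams}

Moves for diagrams without a height function were found by Roseman~\cite{Ros} for surfaces and by Carter~\cite{Car} for unframed foams. Queffelec and Walker add the height function and the framing. They list the degenerate jets of an isotopy and study them one at a time by Taylor expansion, following the framing in each case. We keep their setting and their use of multijet transversality.

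Several other ideas are borrowed. The graphic of a two-parameter family goes back to Cerf~\cite{Cerf}. It is applied to diagrams in~\cite{FK} and~\cite{BDMS}, and the latter paper also treats together the singularities crossed by an extra strand. Carter, Rieger and Saito~\cite{CRS} study a surface through a further projection to a plane. Our normal form at a fold is the one used by Mond~\cite{Mond}, and Carter~\cite{Car} points out the analogy between twisting a vertex and the first Reidemeister move.

\subsection{Three points on a line}

The proof rests on three observations.

First, a vertex and a point where a strand turns back have the same local description. The diagram has two branches over a set $\{e\geq0\}$ of a line, and they cross at the zeros of a second function $b$. A generator is a collision of two zeros, and a move is a collision of three. This can happen in only three ways, which account for most of the list.

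Second, the framing need not be followed through a move. The facets involved are disks and $\pi_2(S^1)=0$, so one way of adding half twists to a move is as good as any other.

Third, the most complicated singularity, a vertex with a vertical tangent, need not be analyzed at all. Its effect is determined by the equality $\pi_2(SO(3))=0$.

\subsection{Results}

Section~\ref{sec:tools} contains the tools. Section~\ref{sec:bare} finds the moves when the framing is ignored, and Section~\ref{sec:framed} restores it. The result is Theorem~\ref{th:main}, which is the main theorem of~\cite{QW}, stated with half twists. We describe the moves in words, and write $\MM1,\dots,\MM{15}$ for the classical ones, numbered as in~\cite{QW}. Comparisons are with the moves derived in Section~4 of the arXiv version of that paper.

There is one difference. We did not find our move (T6) among those moves, and Remark~\ref{rem:T6} shows that it does not follow from them. Their list must therefore be read as including it. Apart from this move, our list is theirs.

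\section{Transversality and zeros}\label{sec:tools}

\begin{theorem}[Multijet transversality, {\cite[Theorem II.4.13]{GG}}]\label{th:jet}
Let $X,Y$ be smooth manifolds, and let $Z$ be a submanifold of the space of $r$-tuples of $k$-jets of maps $X\to Y$ at distinct points. The maps whose multijet is transverse to $Z$ form a residual, hence dense, subset of $C^\infty(X,Y)$.
\end{theorem}

So independent equations on multijets remain independent when evaluated on a generic map. Where their solutions are isolated, we may assume that any finitely many further independent equations fail. We also use three classical facts.
\begin{itemize}
\item \emph{Preparation}~\cite[Chapter IV]{GG}. If $h(x,\lambda)$ is smooth and $h(\cdot,0)$ vanishes to order $p$ at $0$, then near the origin $h$ is a nowhere zero function times a monic polynomial of degree $p$ in $x$, with coefficients smooth in $\lambda$.
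\item \emph{Folds}~\cite[Chapter III]{GG}, \cite{Wh}. At a fold point, a map between manifolds of equal dimension can be written $(u,c)\mapsto(u^2,c)$. Every smooth function on the source is then $a(u^2,c)+u\,b(u^2,c)$, with $a$ and $b$ smooth.
\item \emph{Arcs.} The space of smooth proper arcs in a disk with given ends is contractible. This is a standard consequence of Smale's theorem~\cite{Sm} that the diffeomorphisms of the disk fixing the boundary form a contractible group.
\end{itemize}

\begin{lemma}[Three zeros]\label{lem:zeros}
Let $h_1,\dots,h_r$ be smooth functions of $(x,\lambda)\in\R\times\R^2$. Suppose that $h_i(\cdot,0)$ vanishes at $0$ to order $p_i$, that $\sum p_i=3$, and that the three functions $\partial_x^jh_i$, $j<p_i$, have independent differentials at the origin. Then zeros collide over finitely many arcs ending at $\lambda=0$. According to the nonzero orders $p_i$, a small loop around this point sees the following.
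\begin{itemize}
\item[$(1,1,1)$] Six transpositions, alternately of the left pair and of the right pair.
\item[$(2,1)$] Two zeros of one function are born on one side of the zero of the other, cross it one at a time, and die on the other side.
\item[$(3)$] Two zeros are born next to the third, and the middle one dies with the old one.
\end{itemize}
\end{lemma}

\begin{proof}
By preparation and a translation of $x$, we may replace the functions by
\[
(x,\ x-\mu,\ x-\kappa),\qquad (x^2-\mu,\ x-\kappa),\qquad\text{or}\qquad x^3-\mu x-\kappa,
\]
where $\mu,\kappa$ are functions of $\lambda$. The hypothesis says that they are coordinates, and the statement is read from these polynomials.
\end{proof}

Whenever we apply the lemma, the three functions are the equations of a degenerate point, so their independence comes from Theorem~\ref{th:jet}.

\section{Movie moves for bare foams}\label{sec:bare}

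\subsection{Foams and movies}

We use the smooth foams of~\cite{QW}. An abstract foam is a compact subset $F$ of a $3$-manifold $N$. In local coordinates $(u,v,w)$ it is a union of at most three smooth \emph{sheets} $w=\phi_i(u,v)$, with $\phi_1\leq\phi_2\leq\phi_3$, compatibly oriented and cooriented by $\partial_w$.
\begin{itemize}
\item On a \emph{facet} there is one sheet.
\item Along a \emph{seam} there are two, independent of $v$, which agree exactly for $u\leq0$.
\item At a \emph{tetrahedral} (or $6$-valent) point there are three. The first two agree exactly on one side of a smooth seam, and the last two exactly on the same side of another. These seams meet only at the point, where they are tangent and cross. In particular they have the same $2$-jet there.
\end{itemize}
Sheets have the same jets wherever they agree, so $T_mF$ is a plane for every $m\in F$. A slice across a seam is a vertex with one \emph{stem} and two tangent \emph{legs}.

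Give $\R^3\times[0,1]$ coordinates $(x,y,z,s)$. We call $z$ vertical and $s$ the level. A framed foam is a smooth map $f\colon N\to\R^3\times[0,1]$ which is an embedding near $F$, framed by $\partial_wf$. Tangle ends on a vertical cylinder are allowed. Near its boundary the foam is a product on web-tangles with generic diagrams, and isotopies are fixed there.

We call $f$ a \emph{bare foam} when we disregard its framing away from the seams. A \emph{framing} of it is a continuous field $\nu$ of normal directions, smooth on each closed facet, which agrees with $\partial_wf$ on the seams. After a homotopy $\nu$ agrees with $\partial_wf$ near the seams, and it then comes from another thickening of $f(F)$. So we may work with pairs $(f,\nu)$.

A \emph{bare movie} is a family of web diagrams, obtained by forgetting $z$, which changes by planar isotopy and by finitely many of the following generators.
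\begin{itemize}
\item The \emph{reversible} generators are the Reidemeister moves $\Rm1,\Rm2,\Rm3$, the slide $\Sl$ of a strand over or under a vertex, and the twist $\Tw$, which turns a vertex over and makes its legs cross.
\item The others are the birth of a circle, the saddle, the creation of a digon on a strand, the zip joining two parallel strands along an edge, and the associator, which moves the middle leg of a three-legged tree from one outer leg to the other.
\end{itemize}
Movies are taken up to planar isotopy and \emph{exchange} of generators occurring in disjoint disks. As in~\cite{QW}, a generator or move stands for all its variants under reflections, reversal of $s$, and choices of orientations and crossings. Every movie is the movie of a foam, obtained by stacking local models. The first move is:
\begin{itemize}
\item[(M0)] A reversible generator and its reverse cancel, in either order. This includes $\MM1$--$\MM5$.
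\end{itemize}

\subsection{Conditions}

Let $f_t$ be an isotopy, generic as a map on $N\times[0,1]$. It gives a family of diagrams indexed by $(s,t)$. A point of one of these diagrams is a \emph{spot}. Its \emph{weight} is the codimension, in the space of $(x,y,s,t)$, of the set of spots of the same kind. By Theorem~\ref{th:jet} the weight is at most $4$, and it is found by counting equations.

Each preimage $m\in F$ contributes $1$, $2$ or $3$, as it lies on a facet, on a seam, or at a tetrahedral point. Each order of tangency between two branches contributes $1$. The following conditions contribute as shown.
\[
\begin{array}{l|c|c}
 & \text{on a facet} & \text{elsewhere}\\ \hline
\text{(a) $ds$ vanishes along the seam} & & 1\\
\text{(b) $ds$ vanishes on $T_mF$} & 2 & 2,\ \text{including (a)}\\
\text{(c) $\partial_z\in T_mN$} & & 1\\
\text{(d) $\partial_z\in T_mF$} & 2 & 2,\ \text{including (c)}
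\end{array}
\]
On a facet, (b) and (d) together contribute $3$. Any further degeneracy contributes at least~$1$.

Call $m$ \emph{plain} if it is not tetrahedral and satisfies none of these conditions. It then looks like a strand, or like a vertex with disjoint legs. Nothing happens at a spot of weight at most $2$, which is a plain point or a transverse crossing. A point that is not plain has weight at least $3$, and is of one of four kinds:
\begin{enumerate}
\item a \emph{hairpin}: a point on a facet, or a point on a seam satisfying neither (b) nor (d);
\item a point on a seam satisfying (b);
\item a tetrahedral point;
\item a \emph{vertical vertex}: a point on a seam satisfying (d).
\end{enumerate}
Vertical vertices are postponed to Section~\ref{sec:vertical}. Below, the plane coordinates $(x,y)$ may depend on $(s,t)$, which only changes the diagrams by a planar isotopy.

\subsection{Neighborhood of a hairpin}

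\begin{lemma}\label{lem:hairpin}
Near a hairpin there are plane coordinates and smooth functions $e,b$ of $(x,s,t)$, with $(e_x,e_s)\neq0$, such that the following holds. Over $\{e>0\}$ the diagram consists of two graphs $y=g_1$ and $y=g_2$, and $g_2-g_1$ is a positive multiple of $b$. The graphs meet over $\{e=0\}$. Over $\{e<0\}$ there is nothing in the case of a facet, and a single graph in the case of a seam.
\end{lemma}

\begin{proof}
On a facet, choose $x$ so that $(x,s)\colon F\to\R^2$ has a fold at $m$. If only (b) holds, this is possible unless the Hessian of $s$ is zero. If only (d) holds, it is possible unless the second derivative of the slice is vertical. If both hold, it is possible unless $s_{zz}=0$. Each exception has weight at least $5$. Now $(x,s,t)$ has a fold on $F\times[0,1]$. So there is a source coordinate $u$ with $u^2=e(x,s,t)$, and $y=a+ub$ for functions $a,b$ of $(x,s,t)$. The two graphs are $a\pm\sqrt e\,b$.

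On a seam, the slice has a non-vertical tangent. So we can choose $x$ such that $(x,s,w)$ are coordinates on $N$ and the sheets are graphs $w=\phi_i(x,s,t)$. Let $e$ be an equation of the seam, positive on the side of the legs. Write $y=g(x,s,t,w)$, and let $g_i$ be its value at $w=\phi_i$. Then
\begin{equation}\label{eq:slope}
g_j-g_i=(\phi_j-\phi_i)\,b_{ij},\qquad
b_{ij}=\int_0^1 g_w\bigl(x,s,t,\phi_i+r(\phi_j-\phi_i)\bigr)\,dr,
\end{equation}
and we take $b=b_{12}$.
\end{proof}

The level function is critical on the facet or seam when $e_x=0$. Condition (d) on a facet, or (c) on a seam, is $b=0$. In that case $z$ is monotone in $u$, respectively $w$, so one branch lies above the other. The diagram is therefore determined by the zeros of $e$ and $b$ on the $x$-axis: the former are turning points or vertices, and the latter are crossings when they lie in $\{e>0\}$.

Let $p$ and $q$ be the orders of vanishing of $e$ and $b$ in $x$. The spot is defined by the corresponding $p+q$ equations on $(x,s,t)$, so its weight is $1+p+q$. In weight $3$ we find generators:
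\[
\begin{array}{c|c|c}
(p,q) & \text{facet} & \text{seam}\\ \hline
(2,0) & \text{birth or saddle} & \text{digon or zip}\\
(1,1) & \Rm1 & \Tw
\end{array}
\]
A double zero of $b$ in $\{e>0\}$ is an $\Rm2$. In weight $4$, Lemma~\ref{lem:zeros} gives the following moves.
\begin{itemize}
\item[(M1)] For $(p,q)=(3,0)$. A birth followed by a saddle joining the circle to a strand is the identity ($\MM{11}$). So is the creation of a digon on the stem of a vertex, followed by unzipping the edge between them.
\item[(M2)] For $(2,1)$. A birth, saddle, digon or zip may occur on either side of the zero of $b$, which then passes the nearer zero of $e$ by $\Rm1$ or $\Tw$. The first two cases are $\MM{12}$ and $\MM{13}$. The third says that twisting either vertex of a new digon gives the same result. The fourth says that two crossing strands may be zipped on either side of the crossing, which is then removed by $\Tw$.
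\item[(M3)] For $(1,2)$. An $\Rm2$ between the two branches equals two successive moves $\Rm1$ ($\MM7$), or two successive moves $\Tw$.
\end{itemize}

\subsection{Neighborhood of the other points}

\subsubsection*{A critical point on a seam}
The weight is already $4$, so (c) fails. Hence $(x,y,s)$ are coordinates on $N$ and there are no crossings. Choose $x$ so that the two sheets agree exactly for $x\leq0$. The critical point is non-degenerate, both on the sheets and on the seam. So each sheet alone is a facet hairpin, and Lemma~\ref{lem:zeros} applies to $(e,x)$ with orders $(2,1)$. The birth or saddle occurs once when it is on the side of the stem. On the other side it occurs twice, at distinct levels, because the sheets are disjoint there. We get:
\begin{itemize}
\item[(M4)] A birth followed by a digon equals two nested births followed by a zip. Given three parallel strands, zipping the first two and joining the new edge to the third by a saddle equals creating a digon on the third and joining its edges to the other two by saddles.
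\end{itemize}

\subsubsection*{A tetrahedral point}
If neither (a) nor (c) holds, there are no crossings and the two seams are transverse to the levels. They cross each other, and we see the associator.

Suppose (a) holds. There are still no crossings, and the sheets are graphs over $(x,s)$. The two seams have non-degenerate extrema of the same kind, and their common slope at the tetrahedral point changes sign with $t$. When the slope is nonzero, both extrema lie on one side of that point. The seams are disjoint there, so the extrema occur at distinct levels. Their order is reversed when they pass to the other side, since the seams cross. We get:
\begin{itemize}
\item[(M5)] Creating a digon, creating a second one on one of its edges, and applying the associator at one end equals doing so with the other edge and the other end. Likewise, three parallel strands may be zipped together in either order, followed by the associator at the appropriate end.
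\end{itemize}

Suppose (c) holds, and use~\eqref{eq:slope} for the three sheets. Put the tetrahedral point at $s=0$. Let $x=\alpha(s,t)$ be the seam where sheets $1,2$ separate, and $x=\beta(s,t)$ the one where $2,3$ separate, with the legs on the right. The functions $b_{ij}$ have the same jet at the spot, and each has a simple zero $x_{ij}(s,t)$. All the functions $x_{ij}-\alpha$ and $x_{ij}-\beta$ have the same differential there. By transversality they are monotone in $t$, say increasing.

Generically $g_{ww}\neq0$, and $b_{ij}$ is the slope of a chord of $w\mapsto g$. So there is no triple point, and, exchanging $1$ and $3$ if necessary, $x_{12}\leq x_{23}$, with equality only on the stem. Fix a small $s\neq0$ and increase $t$. If $\alpha<\beta$, the events are, in order,
\[
x_{12}=\alpha\ \ (\Tw),\qquad x_{23}=\beta\ \ (\Tw),\qquad x_{12}=x_{13}=\beta\ \ (\Sl).
\]
If $\beta<\alpha$, they are
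\[
x_{23}=\beta\ \ (\Tw),\qquad x_{23}=x_{13}=\alpha\ \ (\Sl),\qquad x_{12}=\alpha\ \ (\Tw).
\]
Going around a thin rectangle, we get:
\begin{itemize}
\item[(M6)] Turning a three-legged tree over by $\Tw,\Tw,\Sl$ and then applying the associator equals applying the associator and then $\Tw,\Sl,\Tw$.
\end{itemize}

\subsection{Multiple points in projection}

Suppose first that all preimages are plain. In weight $3$ we have two tangent strands, three strands, or a strand and a vertex. These give $\Rm2$, $\Rm3$ and $\Sl$. In weight $4$ there are six cases. To study them, keep one sheet of each vertex. Putting the other back doubles each event that involves a leg, and the two copies occur at distinct parameters because the legs are disjoint.

If there is a tangency, apply Lemma~\ref{lem:zeros} along one of the tangent branches, to the equations of the other strands and of the vertex. This gives (i)--(iii) below. If there is none, each possible event is one equation on $(s,t)$. Any two of these equations define the spot, so they are independent. The events thus lie on pairwise transverse curves, in the same cyclic order as for straight lines moving by translation. This gives (iv)--(vi).
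\begin{itemize}
\item[(M7)]
\begin{enumerate}
\item[(i)] Two strands with second-order contact: $\MM9$.
\item[(ii)] Two tangent strands and a third: $\MM6$.
\item[(iii)] A vertex and a tangent strand. Creating two crossings on the stem by $\Rm2$ and sliding both across the vertex equals an $\Rm2$ with each leg.
\item[(iv)] A vertex and two strands. An $\Rm3$ with the stem followed by two slides equals two slides followed by an $\Rm3$ with each leg.
\item[(v)] Two vertices. One slides across the stem of the other, which then slides across both legs of the first. Either may go first.
\item[(vi)] Four strands: $\MM{10}$.
\end{enumerate}
\end{itemize}

If some preimage is not plain, the spot consists of a generator $G$ of weight $3$ and one plain strand lying above or below it. Take the strand to be $\{x=0\}$. For a hairpin, Lemma~\ref{lem:zeros} applies to $(e,b,x)$. For the associator, the slides lie on the curves $\alpha=0$ and $\beta=0$, which meet only where the associator occurs. In either case the events lie on finitely many arcs, and the move is an instance of:
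\begin{itemize}
\item[(M8)] Let $G$ be $\Rm1$, $\Tw$, a birth, a saddle, a digon, a zip or the associator. Consider a movie in a disk made of $G$ and of an embedded arc moving above it (or below it). This movie depends only on the first and last positions of the arc.
\end{itemize}

\subsection{Statements}

\begin{proposition}\label{prop:bare}
Let $f_t$ be a generic isotopy without vertical vertices. Outside finitely many times, $f_t$ has a bare movie, which varies by planar isotopy. At each exceptional time the movie changes by an exchange, or by moves \textup{(M0)--(M8)} in a small box around one spot. If all points are plain, only \textup{(M0)} and \textup{(M7)} occur.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the set of $(s,t)$ carrying a spot of weight at least $3$. A spot of weight $k$ imposes $k-2$ conditions on $(s,t)$. So a point of $\Gamma$ carries a single such spot, or two spots of weight $3$ whose curves cross transversally. By the local descriptions and compactness, $\Gamma$ is a finite graph whose edges are labeled by generators. The movie of $f_t$ is read along the segment $[0,1]\times\{t\}$.

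An edge that is not reversible records a critical value or the level of a tetrahedral point, so it is a graph over the $t$-axis. Generically, the other edges have finitely many tangencies with the segments, all non-degenerate and away from the nodes of $\Gamma$. As $t$ grows, a tangency gives (M0) and a crossing of edges gives an exchange. At a spot of weight $4$, the movies before and after make up one of the loops described above. By (M0), it does not matter on which side of the relation a reversible generator is written.
\end{proof}

Call an instance of (M8) \emph{basic} if the arc passes from one side of $G$ to the other, once before $G$ and once after it. Examples are $\MM8$, $\MM{14}$ and $\MM{15}$.

\begin{lemma}\label{lem:sweep}
Given \textup{(M0)} and \textup{(M7)}, any one basic instance for each $G$ implies \textup{(M8)}.
\end{lemma}

\begin{proof}
Two motions of an arc above a fixed diagram, with the same first and last positions, are homotopic because the space of arcs is contractible. The homotopy is an isotopy of foams whose points are all plain, and this persists under perturbation. By Proposition~\ref{prop:bare}, the two movies are related by (M0) and (M7).

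A movie as in (M8) therefore depends only on the first and last positions of the arc and on its position $\ell$ when $G$ occurs. Two positions on the same side of $G$ are isotopic away from $G$, and exchanges show that they give the same movie. The basic instance gives the same conclusion for one pair of positions on opposite sides.
\end{proof}

\section{Movie moves for framed foams}\label{sec:framed}

\subsection{Half twists}

Let $f$ have a bare movie. Except at the $\Rm1$ points, $\partial_z$ is not tangent to $F$, so we can measure the angle $\theta$ from it to $\nu$ in the oriented normal plane. A point of a slice where $\theta=0$ or $\pi$ is a half twist, or \emph{mark}, of type $\bullet$ or $\circ$ respectively. Its sign is that of the derivative of $\theta$ along the strand. Between marks we record whether the framing lies on the left or on the right. Each side is an interval of directions, so these data determine $\nu$ up to homotopy.

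The \emph{marked generators} are those of~\cite{QW}.
\begin{itemize}
\item $\Rm1$ replaces a mark by a curl whose loop carries a mark of the opposite type and sign.
\item $\Tw$ replaces a mark on the stem by one on each leg, between the vertex and the new crossing.
\item The other bare generators carry no marks.
\item There are two new generators: the creation of a pair of marks of the same type and opposite signs, and the passage of a mark through a crossing.
\end{itemize}
Variants now include replacing $\nu$ by $-\nu$ on any component.

\subsection{Changing the framing}

Consider a family $(f_t,\nu_t)$ whose bare movie changes only by planar isotopy and exchanges. We are free to modify $\nu_t$ by a homotopy fixed on the seams. We examine three regions in turn.

\subsubsection*{Near the seams}
On a seam $\theta$ is prescribed, and $\sin\theta$ vanishes only at the $\Tw$ points, to first order. At such a point, choose coordinates in which the seam is $x=0$ and the crossing is $x=s>0$. On each of the three facets $\sin\theta$ is proportional to $s+cx+\cdots$. The marks are placed as in the generator when $c<0$ on the stem and $c<-1$ on the legs. These conditions are convex, so we can impose them for all $t$. Then nothing changes near the seams.

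\subsubsection*{Away from the seams and the $\Rm1$ points}
Here $\sin\theta$ is a generic function, and each order of vanishing along a strand adds $1$ to the weight. In weight $3$ we get the two new generators. The proof of Proposition~\ref{prop:bare} applies, and its tangencies give (T1). The spots of weight $4$ give the other moves below.
\begin{itemize}
\item[(T1)] Each new generator cancels its reverse, in either order.
\item[(T2)] A triple zero. Creating a pair next to a mark and canceling the middle mark against the old one is the identity.
\item[(T3)] A double zero at a crossing. A pair may be created on either side of the crossing, one of its marks then passing through.
\item[(T4)] A mark on each strand of a crossing. The two may pass through in either order.
\item[(T5)] A mark at a bare generator. It may pass along a strand of $\Rm2$ or $\Rm3$, or along the free strand of $\Sl$, before or after that generator. A pair may be created at either end of a new circle. It may also be created on either of two arcs, which a saddle then joins between the two marks.
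\end{itemize}
For (T4) and the slide we have two independent equations on $(s,t)$, as in (M7)(v). For a birth or saddle, take the curve of marks to be $\{x=0\}$ and apply Lemma~\ref{lem:zeros} to $(e,x)$. In all other cases apply that lemma along the marked strand, to $\sin\theta$ and the equations of the other strands.

\subsubsection*{Near an $\Rm1$ point}
Here $e$ and $b$ have simple zeros. After changing coordinates, and possibly reversing $s$, the diagram is
\[
x=u^2,\qquad y=u(u^2-s).
\]
Its crossing is at $s=u^2$, and its loop is $u^2<s$. Represent $\nu$ by a horizontal vector $(\nu_x,\nu_y)$. The marks are the points where this vector is tangent to the diagram:
\[
2u\,\nu_y=(3u^2-s)\,\nu_x .
\]
If $\nu_y\neq0$ at the origin, there is a single mark, at $u=O(s)$. It lies on the loop for $s>0$, and we see the marked generator.

Generically $\nu_y$ vanishes at the origin at finitely many times, to first order. Near such a time we modify $\nu$, keeping its value at the origin, and reparametrize $t$, so that $\nu_y/\nu_x=\frac74u-\frac12t$. The curve of marks becomes the parabola
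\[
s=tu-\tfrac12u^2 .
\]
For $t\neq0$ there are two marks at low levels. One of them passes through the $\Rm1$ point, leaves the loop at $u=2t/3$, and cancels the other at $u=t$. Their roles are exchanged when $t$ changes sign. We get:
\begin{itemize}
\item[(T6)] Take two consecutive marks of opposite types and the same sign. Apply $\Rm1$ to one of them, pass the resulting mark out of the loop, and cancel it against the other. The result does not depend on which of the two was chosen.
\end{itemize}

Applying this discussion to a single framing, and then to a family, proves the following.

\begin{lemma}\label{lem:framing}
Every framing of a foam with a bare movie is homotopic to one with a marked movie. Suppose a family $(f_t,\nu_t)$ has marked movies at both ends, and its bare movie changes only by planar isotopy and exchanges. Then the two marked movies are related by \textup{(T1)--(T6)}.\qed
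\end{lemma}

\subsection{Marking the moves}

A \emph{marked version} of a bare move is obtained by marking its two sides so that they agree on the boundary. Choose any one marked version of each of (M0)--(M7) and of each chosen basic instance of (M8), together with its variants. Call two marked movies \emph{equivalent} if they are related by these moves and (T1)--(T6).

\begin{proposition}\label{prop:framed}
An isotopy of framed foams without vertical vertices, between foams with marked movies, takes one movie to an equivalent one.
\end{proposition}

\begin{proof}
Make the bare isotopy generic. By Lemma~\ref{lem:framing}, we only need to consider a short interval around an exceptional time of Proposition~\ref{prop:bare}. Make the framing generic at the ends of the interval, and at the exceptional time outside the small box and along its boundary. The marked movies $M$ and $M'$ at the two ends then agree outside the box. Inside it, their bare movies are related by the chosen bare moves, by Lemma~\ref{lem:sweep}.

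Each side of a bare move is, as an abstract foam, a disjoint union of standard neighborhoods of points. Its facets are disks, meeting the seams in an arc or not at all. So any two framings of it that agree on the seams are homotopic relative to the seams. By Lemma~\ref{lem:framing} we can bring the marks to the chosen position, without changing them outside the box, and apply the marked move. Doing this for each bare move in turn, we get a movie $M''$ equivalent to $M$. It has the same bare movie as $M'$, and the same marks outside the box.

The part of the foam over the box lies in a disjoint union $U$ of standard neighborhoods of the preimages of the spot. Every seam of $U$ leaves the box, and the side of the framing along it changes only at $\Tw$. So $M'$ and $M''$ come from two framings of one bare foam, equal on the seams and outside $U$. Their difference is a map to $S^1$ that is constant on the boundary of each facet of $U$. These facets are disks and $\pi_2(S^1)=0$, so the framings are homotopic. Lemma~\ref{lem:framing} shows that $M''$ is equivalent to $M'$.
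\end{proof}

\subsection{Vertical vertices}\label{sec:vertical}

The last move is the following.
\begin{itemize}
\item[(M9)] Take a vertex with a mark on its stem. One may apply $\Rm1$ to the mark and pull the vertex back along the curl, so that the curl is doubled on the legs. Or one may pull the vertex past the mark by $\Tw$, and then perform the isotopy of $\Rm1$ on both legs together. These two movies are equal.
\end{itemize}
The two movies form a loop of framed webs without vertical vertices, with two properties. It is null-homotopic among all framed webs, since it bounds the square parametrized by the isotopy $\Rm1$ and the position of the vertex. And along it the vertex turns once in the plane and once about its stem. We use nothing else, so any way of writing the move in generators with these two properties will do, in particular the one drawn in~\cite{QW}.

Fix a thickened abstract web with $k$ vertices. Let $\cW$ be its space of framed embeddings, and $\cW^\circ$ the subspace where no vertex has a vertical tangent. Let $K$ be the kernel of $\pi_1(\cW^\circ)\to\pi_1(\cW)$.

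\begin{lemma}\label{lem:vertical}
The group $K$ is generated by loops \textup{(M9)}, each conjugated by the creation of a pair of marks on a stem.
\end{lemma}

\begin{proof}
Let $V\simeq SO(3)$ be the space of pairs of independent vectors in $\R^3$, and $V_\circ$ the subspace where the first is not vertical. Taking the tangent and the framing at each vertex gives a map $\cW\to V^k$. It is a Serre fibration by isotopy extension, and $\cW^\circ$ is the preimage of $V_\circ^k$. Hence
\[
\pi_2(\cW,\cW^\circ)\cong\pi_2(V^k,V_\circ^k).
\]
The first group maps onto $K$. The second injects into $\pi_1(V_\circ^k)$, because $\pi_2(V)=0$. So $K$ injects into the kernel of $\pi_1(V_\circ^k)\to\pi_1(V^k)$.

The direction of the projected tangent and the angle $\theta$ give $V_\circ\simeq S^1\times S^1$. The map $\Z^2\to\pi_1(V)=\Z/2$ is the sum, so its kernel is generated by $(1,1)$ and $(1,-1)$. Up to sign, these are the classes of (M9) and of its mirror image in $z$. Since these loops lie in $K$ and can be performed at any one vertex, they generate $K$.
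\end{proof}

\subsection{Main statement with half twists}

\begin{theorem}\label{th:main}
Every framed foam between oriented framed web-tangles is isotopic to one given by a movie in the marked generators. Any two movies of isotopic framed foams are related by planar isotopies, exchanges, and the following moves with their variants:
\begin{itemize}
\item any one marked version of each move in \textup{(M0)--(M7)};
\item any one marked basic instance of \textup{(M8)} for each of its seven generators;
\item \textup{(M9)} and \textup{(T1)--(T6)}.
\end{itemize}
\end{theorem}

\begin{proof}
A single generic foam has only spots of weight at most $3$. Those of weight $3$ are finite in number, lie at distinct levels, and are bare generators. Lemma~\ref{lem:framing} then provides the marks. This proves the first statement.

For the second, make the isotopy generic. It has finitely many vertical vertices, at distinct times. By Proposition~\ref{prop:framed}, it suffices to treat a short interval around one of them, at parameters $(s_*,t_*)$.

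No other spot of weight at least $3$ lies over these parameters, so the slices near the level $s_*$ are embeddings of one thickened web. A small rectangle around $(s_*,t_*)$ thus maps to $\cW$, with its boundary in $\cW^\circ$. Run the isotopy first at the levels near $s_*$, cutting it off with a bump function of $s$, and then complete it at the other levels. The second stage has no vertical vertex. The first stage changes a path in $\cW^\circ$ by an element of $K$.

By Lemma~\ref{lem:vertical}, after inserting loops (M9) the old path becomes homotopic to the new one in $\cW^\circ$. Such a homotopy is an isotopy of framed foams without vertical vertices. Proposition~\ref{prop:framed} applies to it and to the second stage, which completes the proof.
\end{proof}

Since the choices in the theorem are arbitrary, we may take the marked moves drawn in~\cite{QW}. They correspond to ours as follows.
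\begin{center}
\begin{tabular}{l|p{9.3cm}}
(M0), (T1) & $\MM1$--$\MM5$; invertibility of the other reversible generators\\
(M1) & $\MM{11}$; cancellation of a digon and a zip\\
(M2) & $\MM{12}$, $\MM{13}$; a half twist at a digon or a zip\\
(M3) & $\MM7$; a pair of half twists created at a vertex\\
(M4), (M5) & a Morse point on a seam; a $6$-valent point at an extremum\\
(M6) & a half twist through a $6$-valent point\\
(M7) & $\MM6$, $\MM9$, $\MM{10}$; a vertex meeting a tangent strand, a crossing, or another vertex\\
(M8) & $\MM8$, $\MM{14}$, $\MM{15}$; a strand passing a twisted vertex, a digon, a zip, or a $6$-valent point\\
(M9) & the first Reidemeister move through a vertex\\
(T2)--(T5) & the remaining moves involving half twists
\end{tabular}
\end{center}
Their form of (M6) has $\Tw,\Sl,\Tw$ on both sides and one extra $\Rm3$. It is equivalent to ours, because (M8) for the second twist replaces $\Tw,\Sl$ by $\Sl,\Tw,\Rm3$.

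\begin{remark}\label{rem:T6}
The move (T6) cannot be left out of that list. Give each occurrence of $\Rm1$ two signs. The first records whether the oriented strand passes under or over first at the crossing of the curl. The second records whether the framing goes from left to right or from right to left at the mark. Call the occurrence \emph{even} if the signs agree.

In each of $\MM1$, $\MM2$, $\MM7$, $\MM8$, $\MM{12}$ and $\MM{13}$, as marked in~\cite{QW}, there are two occurrences of $\Rm1$. In the first four moves they have the same two signs, and in the last two both signs are reversed. So they are both even or both odd. Apart from (T6), no other move without vertices contains $\Rm1$. For foams without seams, the other moves therefore preserve the number of even occurrences modulo $2$.

The two sides of (T6) are isotopic, and make the same curl from consecutive marks. So one is even and the other is odd. In~\cite{QW}, the framed $\Rm1$ is derived under the assumption that the framing is not tangent to the cusp. The move (T6) records the isolated times at which this assumption fails.
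\end{remark}

\subsection{Full twists}

Queffelec and Walker also state their theorem for diagrams whose framing lies on the right except at isolated full twists. They deduce this version by a formal step. Each marked diagram is joined to such a diagram by turning the framing to the right over the top of the strands, and the generators and moves are conjugated by these isotopies. The same step applies to Theorem~\ref{th:main}, with (T6) included among the moves.

\end{document}
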